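\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\Mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Hecke operators on period functions as telescoping sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\"uhlenbruch gave an explicit formula for the Hecke operators on the period
functions of Maass cusp forms for $\Gamma_0(n)$. We give a short proof in
which each coset contributes a sum that telescopes along the minimal vectors
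of a plane lattice. The proof applies to Hecke operators of every index, prime
or not, and also gives a closed formula without Farey sequences.
\end{abstract}

\section{Introduction}\label{A}

In \cite{Mu04} M\"uhlenbruch showed that the $m^{\mathrm{th}}$ Hecke operator
acts on the period functions of the full modular group through the sum of the
matrices in
\[
S_m=\left\{\Mat abcd;\ a,b,c,d\in\Z,\ ad-bc=m,\ a>c\ge0,\ d>b\ge0\right\}.
\]
The main result of \cite{Mu05} is a formula of this kind for $\Gamma_0(n)$ and
$m$ prime (Proposition~5.10 there), together with its version for $n=1$ and
all $m$ (Proposition~5.7 there). Our aim is a simpler proof of both, valid for
all $n$ and $m$.

\smallskip

We begin with the notation. Fix $n,m\in\N$ and $s\in\C$. Put
$\Gamma=\mathrm{SL}_2(\Z)$, and let $\Gamma_0(n)$ be the subgroup in which the
lower left entry is divisible by $n$. We need the sets
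\[
X_m=\left\{\Mat ab0d\in S_m\right\},\qquad
X_{n,m}=\left\{\Mat ab0d\in S_m;\ \gcd(a,n)=1\right\}.
\]
The group $G$ of rational $2\times2$ matrices of positive determinant acts by
M\"obius transformations on the upper half plane $\HH$ and on its boundary.
The derivative of $g=\Mat abcd$ is $g'(\zeta)=(\det g)(c\zeta+d)^{-2}$. For a
function $v$ on $\HH$ we write $v|g=v\circ g$. For a function $f$ on
$(0,\infty)$ and $B\in G$ with nonnegative entries we write
\[
(f|_sB)(\zeta)=B'(\zeta)^s\,f(B\zeta)\qquad(\zeta>0),
\]
and similarly for formal sums of matrices. Only positive numbers will be
raised to complex powers.

A function of $x+iy\in\HH$ \emph{decays rapidly} if it is $O(y^{-N})$ as
$y\to\infty$ for every $N$, uniformly for bounded $x$. Put
$\Delta=-y^2(\partial_x^2+\partial_y^2)$. Let $V_s$ be the space of real
analytic solutions of $\Delta v=s(1-s)v$ on $\HH$ such that $v|\gamma$ decays
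rapidly for all $\gamma\in\Gamma$. Its $\Gamma_0(n)$-invariant elements form
the space $S(n,s)$ of \emph{Maass cusp forms}.

\smallskip

The integral transform $P$ of Lewis and Zagier makes sense on all of $V_s$.
We deduce the Hecke formulas from the identity
\begin{equation}\label{key}
P(u|g)=\sum_{B\in S_m\cap\Gamma g}P(u|gB^{-1})\big|_sB,
\end{equation}
which holds for every $u\in V_s$ and every integer matrix $g$ of determinant
$m$. No automorphy is involved, and the proof consists of two lemmas. By
Lemma~\ref{chain}, the matrices in the sum form a chain in which the top row
of each is the bottom row of the next. By Lemma~\ref{primitive}, each term is
the difference of the values of one function at the two rows of $B$. So the
sum telescopes. The lemmas are proved in \S\ref{B} and \S\ref{D}, the Hecke
operators are defined in \S\ref{C}, and the formulas follow in \S\ref{E}.

\smallskip

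The proof in \cite{Mu05}, summarized in \cite{Mu06}, starts from Farey
sequences. It uses theorems of Hurwitz and a study of left neighbors. It
relies on Hilgert, Mayer and Movasati \cite{HMM05} for the action of $\Gamma$
on $X_m$, and on their minimal partitions for the comparison with $S_m$. It
then transports and splits the paths of integration in several steps. None of
these results is needed here. Farey fractions occur only in \S\ref{B2}, which
translates our formula into the notation of \cite{Mu05}.

A second known route goes through Eichler integrals and a criterion of Choie
and Zagier \cite{CZ93}. It is taken in \cite{Mu04} for Maass forms of level
one, and in \cite{PP13} for holomorphic forms of higher level. Radchenko and
Zagier \cite[Proposition~3]{RZ20} verify the criterion for $S_m$ by a short
involution argument. Our proof uses neither the criterion nor the relation
between $P$ and Eichler integrals.

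The ingredients have the following origins. Splitting an integral between
cusps into unimodular pieces is due to Manin \cite{Ma72}, who considers such
integrals for Maass forms in \cite{Ma08}. The closed form of \S\ref{D1} and
its transformation law are from \cite{LZ01}. The cancellation of end points
within each coset is Merel's condition for Hecke operators on Manin symbols
\cite{Me94}, and Proposition~\ref{closed} is the analogue of his formula.
Lemma~\ref{chain} is known in terms of convex hulls: see Borisov and Gunnells
\cite[proof of Theorem~3.16]{BG01} for $m$ prime, and Bacher
\cite[\S4]{Ba23}. We prove it with minimal vectors, in the manner of the
relative minima of Minkowski and Voronoi. The contribution of this note is the
reduction of the theorem to \eqref{key} and the direct proof of that identity.

\section{On minimal vectors}\label{B}

\subsection{The chain of a coset}\label{B1}

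Let $g$ be an integer matrix of determinant $m$, and let $\Lambda=\Z^2g$ be
the lattice spanned by its rows. A matrix lies in $\Gamma g$ exactly when its
determinant is positive and its rows form a basis of $\Lambda$.

\begin{defn}
Let $\Lambda^+$ be the set of nonzero vectors of $\Lambda$ with nonnegative
coordinates, ordered coordinatewise. The minimal elements of $\Lambda^+$ are
the \emph{minimal vectors} of $g$.
\end{defn}

Every element of $\Lambda^+$ is greater than or equal to a minimal vector.
Each coordinate axis contains a minimal vector, because
$m\Z^2\subset\Lambda$. Distinct minimal vectors are incomparable, so we can
list them with strictly increasing first and strictly decreasing second
coordinates. The list $w_0,\dots,w_L$ is therefore finite, with $w_0$ on the
vertical and $w_L$ on the horizontal axis. Let $B_l$ be the matrix with top
row $w_l$ and bottom row $w_{l-1}$.

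\begin{lem}\label{chain}
We have $S_m\cap\Gamma g=\{B_1,\dots,B_L\}$ and $X_m\cap\Gamma g=\{B_1\}$.
\end{lem}

\begin{proof}
Write $B_l=\Mat abcd$. Then $a>c\ge0$ and $d>b\ge0$, so $\det B_l>0$. The
rectangle $[0,a)\times[0,d)$ contains no minimal vector, and hence no point of
$\Lambda^+$. It contains the triangle with vertices $0,w_{l-1},w_l$, except
for the last two vertices. So this triangle meets $\Lambda$ only in its
vertices. By the symmetry $w\mapsto w_{l-1}+w_l-w$, the same is true of the
parallelogram spanned by $w_{l-1}$ and $w_l$. These vectors are thus a basis
of $\Lambda$, and $B_l\in S_m\cap\Gamma g$.

Conversely, let $B=\Mat abcd\in S_m\cap\Gamma g$. The linear form
\[
\lambda(x,y)=\frac{(d-b)x+(a-c)y}{m}
\]
equals $1$ on both rows of $B$, so it is integral on $\Lambda$. Its
coefficients are positive, so an element of $\Lambda^+$ smaller than a row
would have $0<\lambda<1$. Hence the rows are minimal vectors, say $w_l$ above
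$w_k$, and $k<l$ since $c<a$. If $k<i<l$, the direction of $w_i$ lies strictly
between those of the basis vectors $w_k$ and $w_l$. Then $w_i$ is a
combination of them with positive integer coefficients, contrary to its
minimality. So $k=l-1$ and $B=B_l$.

Finally, the lower left entry of $B_l$ vanishes exactly when $l=1$.
\end{proof}

In particular, the cosets $\Gamma A$ with $A\in X_m$ partition the integer
matrices of determinant $m$.

\subsection{Comparison with left neighbors}\label{B2}

The formula of \cite{Mu05} is written with the following matrices
(Definition~2.8 there).

\begin{defn}\label{defM}
The \emph{left neighbor} of a reduced fraction $x/y\in(0,1)$ is the largest
fraction below it with denominator at most $y$. The left neighbor of $0/1$ is
$-1/0=-\infty$. For rational $q\in[0,1)$ let
\[
\frac{-1}{0}=\frac{x_0}{y_0}<\frac{x_1}{y_1}<\dots<\frac{x_L}{y_L}=q
\]
be the sequence of reduced fractions in which each term is the left neighbor
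of the next. Put
\[
M(q)=\sum_{l=1}^Lm_l,\qquad
m_l=\begin{pmatrix}y_l&-x_l\\y_{l-1}&-x_{l-1}\end{pmatrix}.
\]
\end{defn}

\begin{lem}\label{farey}
Let $A\in X_m$, and let $B_1,\dots,B_L$ be the chain belonging to $g=A$. The
sequence in Definition~\ref{defM} exists for $q=A0$, and its matrices are
$m_l=B_lA^{-1}$, $l=1,\dots,L$.
\end{lem}

\begin{proof}
Write $A=\Mat ab0d$ and define integers $x_l,y_l$ by
\[
w_l=(y_l,-x_l)A=(ay_l,\ by_l-dx_l).
\]
The matrix $m_l$ formed from these integers is $B_lA^{-1}\in\Gamma$. Thus
$x_ly_{l-1}-x_{l-1}y_l=1$, and $0=y_0<y_1<\dots<y_L$. So the fractions
$x_l/y_l$ are reduced and increasing. They begin with $-1/0$ and $0/1$ since
$B_1=A$, and they end with $b/d=q$ since $w_L$ is horizontal. For $l\ge2$, a
fraction $x/y$ with $y>0$ strictly between $x_{l-1}/y_{l-1}$ and $x_l/y_l$ has
\[
y=y_l\,(xy_{l-1}-x_{l-1}y)+y_{l-1}\,(x_ly-xy_l)\ \ge\ y_l+y_{l-1}\ >\ y_l .
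\]
Hence $x_{l-1}/y_{l-1}$ is the left neighbor of $x_l/y_l$.
\end{proof}

\begin{rem}
For $A=\Mat1205$ the minimal vectors are $(0,5)$, $(1,2)$, $(3,1)$, $(5,0)$.
The chain is $\Mat1205$, $\Mat3112$, $\Mat5031$, and the fractions are
$-\infty$, $0$, $\frac13$, $\frac25$.
\end{rem}

\section{Cusp forms and Hecke operators}\label{C}

The space $V_s$ is stable under $v\mapsto v|g$ for $g\in G$. Indeed, $\Delta$
commutes with $G$. Since $\Gamma$ is transitive on $\PP^1(\Q)$, for each
$\gamma\in\Gamma$ we can write $g\gamma=\gamma_1h$ with $\gamma_1\in\Gamma$
and $h$ upper triangular. The map $h$ has the form $z\mapsto tz+r$ with $t>0$
and $r$ real, so it preserves rapid decay.

Choose representatives $\alpha_1,\dots,\alpha_\mu$ of
$\Gamma_0(n)\backslash\Gamma$. For $\gamma\in\Gamma$ let $\rho(\gamma)$ be the
permutation matrix whose $(i,k)$ entry is $1$ when
$\alpha_i\gamma\in\Gamma_0(n)\alpha_k$. A \emph{vector valued cusp form} is a
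vector $\vec u\in V_s^\mu$ with $\vec u|\gamma=\rho(\gamma)\vec u$ for all
$\gamma\in\Gamma$. These are exactly the vectors $\vec u=(u|\alpha_j)_j$ with
$u\in S(n,s)$; one recovers $u$ as the component of the trivial coset. We keep
this relation between $u$ and $\vec u$, so that
\begin{equation}\label{rho}
[\rho(\gamma)\vec u\,]_i=u|\alpha_i\gamma\qquad(\gamma\in\Gamma).
\end{equation}

\begin{defn}
The $m^{\mathrm{th}}$ \emph{Hecke operator} on $S(n,s)$ and its vector valued
version are given by
\begin{equation}\label{hecke}
H_mu=\sum_{A\in X_{n,m}}u|A,\qquad
[H_{n,m}\vec u\,]_j=(H_mu)|\alpha_j=\sum_{A\in X_{n,m}}u|A\alpha_j .
\end{equation}
\end{defn}

Up to normalization these are the classical operators; see \cite{Mi89}. By
Lemma~\ref{chain}, for each $A\in X_m$ and each $j$ there are a unique matrix
$\sigma_{\alpha_j}(A)\in X_m$ and a unique index $\phi_A(j)$ with
\begin{equation}\label{sigma}
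A\alpha_j\in\Gamma_0(n)\,\alpha_{\phi_A(j)}\,\sigma_{\alpha_j}(A).
\end{equation}

\begin{rem}
For $m$ prime, $X_{n,m}$ is $X_m$ if $m\nmid n$, and it is $X_m$ without
$\Mat m001$ if $m\mid n$. By \eqref{sigma} we have
$u|A\alpha_j=[\vec u\,]_{\phi_A(j)}|\sigma_{\alpha_j}(A)$. So \eqref{hecke}
agrees with \cite[Definition~3.8]{Mu05}.
\end{rem}

\section{On period integrals}\label{D}

\subsection{The form of Lewis and Zagier}\label{D1}

For $\zeta\in\R$, $z=x+iy\in\HH$ and smooth functions $v,f$ on $\HH$ put
\[
R_\zeta(z)=\frac{y}{|z-\zeta|^2},\qquad
\eta(v,f)=(fv_y-vf_y)\,dx+(vf_x-fv_x)\,dy .
\]
We abbreviate $\omega_{v,\zeta}=\eta(v,R_\zeta^s)$. The following properties
are standard (compare \cite{LZ01}), and we include their verification.

\begin{lem}\label{form}
For $v\in V_s$ and $\zeta\in\R$ the form $\omega_{v,\zeta}$ is closed, and its
coefficients decay rapidly. If $g\in G$ and $g\zeta\ne\infty$, then
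\begin{equation}\label{cov}
\omega_{v|g,\,\zeta}=g'(\zeta)^s\;g^*\omega_{v,\,g\zeta}.
\end{equation}
\end{lem}

\begin{proof}
Since $R_\zeta(z)=\operatorname{Im}\frac1{\zeta-z}$, the function $R_\zeta^s$
is $y^s$ composed with an isometry, and it has eigenvalue $s(1-s)$. Closedness
follows from $d\eta(v,f)=y^{-2}(f\Delta v-v\Delta f)\,dx\wedge dy$.

We have $\eta(v,f)=v\,{*df}-f\,{*dv}$, and the Hodge star on $1$-forms
commutes with holomorphic maps. Together with the elementary identity
$R_\zeta(z)=g'(\zeta)R_{g\zeta}(gz)$ this gives \eqref{cov}.

The interior gradient estimate for Poisson's equation
\cite[Theorem~3.9]{GT01} gives, for $y>1$ and with an absolute constant $C$,
\[
|\nabla v(z)|\le C\sup_{|z'-z|\le1}\bigl(|v|+|v_{xx}+v_{yy}|\bigr)(z').
\]
As $v_{xx}+v_{yy}=-s(1-s)y^{-2}v$, the gradient of $v$ decays rapidly. For
bounded $x$, the function $R_\zeta^s$ and its gradient grow at most like a
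power of $y$. This proves the decay.
\end{proof}

\begin{defn}
For $v\in V_s$ and $\zeta>0$ put
\[
Pv(\zeta)=\int_0^{i\infty}\omega_{v,\zeta},
\]
the integral being taken along the imaginary axis. On vectors $P$ acts
componentwise, and $P\vec u$ is the \emph{period function} of $\vec u$.
\end{defn}

The next proof shows in particular that the integral converges.

\subsection{A primitive on the cusps}\label{D2}

\begin{lem}\label{primitive}
Let $v\in V_s$ and $\zeta>0$. There is a function $F$ on
$\PP^1(\Q)\smallsetminus\{\zeta\}$ such that
\begin{equation}\label{incr}
\bigl(P(v|B^{-1})\big|_sB\bigr)(\zeta)=F(-d/c)-F(-b/a)
\end{equation}
for every $B=\Mat abcd\in G$ with nonnegative entries.
\end{lem}

\begin{proof}
Let $F$ be a primitive of the closed form $\omega_{v,\zeta}$ on $\HH$. We
extend it to a cusp $p\ne\zeta$. Choose $\gamma\in\Gamma$ with
$\gamma\infty=p$. Then $\xi=\gamma^{-1}\zeta$ is finite, and \eqref{cov} gives
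\[
d(F\circ\gamma)=\gamma'(\xi)^{-s}\,\omega_{v|\gamma,\,\xi}.
\]
So both partial derivatives of $F\circ\gamma$ decay rapidly. The decay of the
$y$-derivative shows that $F(\gamma(x+iy))$ has a limit as $y\to\infty$. The
decay of the $x$-derivative shows that this limit is independent of $x$. Call
it $F(p)$. It is the limit of $F$ along every geodesic ending at $p$.

The cusps $B^{-1}0=-b/a$ and $B^{-1}\infty=-d/c$ are nonpositive or infinite,
so they differ from $\zeta$. By \eqref{cov},
\[
dF=\omega_{v,\zeta}=B'(\zeta)^s\;B^*\omega_{v|B^{-1},\,B\zeta}.
\]
Integration along the geodesic from $B^{-1}0$ to $B^{-1}\infty$ gives
\eqref{incr}.
\end{proof}

\begin{rem}
For $T=\Mat1101$ and its transpose $T^{\mathrm{tr}}$, the right side of
\eqref{incr} is $F(\infty)-F(-1)$ and $F(-1)-F(0)$ respectively. Adding these
gives the three term equation
$Pv=P(v|T^{-1})|_sT+P(v|(T^{\mathrm{tr}})^{-1})|_sT^{\mathrm{tr}}$.
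\end{rem}

\section{Main result}\label{E}

We first treat a single coset. Summation over cosets then gives the formulas
for the full modular group and for $\Gamma_0(n)$.

\subsection{The formula for one coset}

\begin{prop}\label{master}
Identity \eqref{key} holds for every $u\in V_s$ and every integer matrix $g$
of determinant $m$.
\end{prop}

\begin{proof}
Fix $\zeta>0$, and take $F$ from Lemma~\ref{primitive} for $v=u|g$. Write the
minimal vectors of $g$ as $w_l=(a_l,b_l)$ and put $p_l=-b_l/a_l$, so that
$p_0=\infty$ and $p_L=0$. By Lemma~\ref{chain} and \eqref{incr}, the value at
$\zeta$ of the right side of \eqref{key} is
\[
\sum_{l=1}^L\bigl(F(p_{l-1})-F(p_l)\bigr)=F(\infty)-F(0).
\]
By \eqref{incr} for the identity matrix, this equals $Pv(\zeta)$.
\end{proof}

\subsection{The full modular group}

\begin{prop}\label{levelone}
Put $\tilde H(m)=\sum_{A\in X_m}M(A0)A$. Then $\tilde H(m)=\sum_{B\in S_m}B$,
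and
\[
P(H_mu)=(Pu)\big|_s\tilde H(m)\qquad\text{for all }u\in S(1,s).
\]
\end{prop}

\begin{proof}
By Lemmas~\ref{chain} and~\ref{farey}, $M(A0)A$ is the sum of the matrices in
$S_m\cap\Gamma A$, and these sets partition $S_m$. Now sum \eqref{key} over
$g\in X_m$ and use $u|gB^{-1}=u$.
\end{proof}

\subsection{The groups $\Gamma_0(n)$}

The Hecke operator on period functions is defined by
$\tilde H_{n,m}(P\vec u)=P(H_{n,m}\vec u)$. The following formula shows in
particular that this depends only on $P\vec u$. For $m$ prime it is
\cite[Proposition~5.10]{Mu05}.

\begin{prop}\label{main}
Let $n,m\in\N$ and $s\in\C$, and let $\vec u$ be a vector valued cusp form for
$\Gamma_0(n)$. For $j=1,\dots,\mu$ we have
\[
\bigl[\tilde H_{n,m}(P\vec u)\bigr]_j=\sum_{A\in X_{n,m}}\ \sum_{l=1}^{L}
\bigl[\rho(m_l^{-1})P\vec u\,\bigr]_{\phi_A(j)}
\Big|_s\bigl(m_l\,\sigma_{\alpha_j}(A)\bigr),
\]
where $L$ and the $m_l$ depend on $A$ and $j$ through
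$M(\sigma_{\alpha_j}(A)0)=\sum_{l=1}^Lm_l$.
\end{prop}

\begin{proof}
Fix $A$ and $j$, and put $g=A\alpha_j$, $\sigma=\sigma_{\alpha_j}(A)$ and
$i=\phi_A(j)$. As $\Gamma g=\Gamma\sigma$, Lemmas~\ref{chain} and~\ref{farey}
show that the matrices in $S_m\cap\Gamma g$ are $B_l=m_l\sigma$. By
\eqref{sigma} and \eqref{rho},
\[
u|gB_l^{-1}=u|\alpha_im_l^{-1}=[\rho(m_l^{-1})\vec u\,]_i .
\]
So \eqref{key} says that the inner sum equals $P(u|A\alpha_j)$. Sum over $A$
and use \eqref{hecke}.
\end{proof}

This completes the proof of the main result of \cite{Mu05}. We end by removing
$\sigma$, $\phi$ and $M$ from the statement. Recall that the bottom row
identifies $\Gamma_0(n)\backslash\Gamma$ with $\PP^1(\Z/n\Z)$, the set of
pairs $(x,y)$ modulo $n$ with $\gcd(x,y,n)=1$, taken up to unit multiples
\cite{Ma72}. We index the components of $\psi=P\vec u$ accordingly, so that
$\psi_{(x:y)}=P(u|\gamma)$ if $\gamma\in\Gamma$ has bottom row $(x,y)$. We put
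$\psi_{(x:y)}=0$ if $\gcd(x,y,n)>1$.

\begin{prop}\label{closed}
For all $n,m\in\N$ and $(x:y)\in\PP^1(\Z/n\Z)$ we have
\[
\bigl[\tilde H_{n,m}\psi\bigr]_{(x:y)}
=\sum_{B=\Mat abcd\in S_m}\psi_{(dx-cy\,:\,ay-bx)}\big|_sB .
\]
\end{prop}

\begin{proof}
We may assume that $(x,y)$ is the bottom row of $\alpha=\alpha_j$. Each
$B\in S_m$ lies in $\Gamma A\alpha$ for exactly one $A\in X_m$. Let $e$ be the
upper left entry of $A$, and put $\gamma=A\alpha B^{-1}\in\Gamma$. The
identity $\alpha\,(mB^{-1})=(mA^{-1})\,\gamma$ shows that $(dx-cy,\,ay-bx)$ is
$e$ times the bottom row of $\gamma$. So the term belonging to $B$ is
$P(u|A\alpha B^{-1})|_sB$ if $\gcd(e,n)=1$, and it is zero otherwise. By
\eqref{key}, the whole sum is $\sum_{A\in X_{n,m}}P(u|A\alpha)$.
\end{proof}

\begin{rem}
For $n=m=2$ and $(x:y)=(0:1)$ the sum is
\[
\psi_{(0:1)}\big|_s\Mat1002+\psi_{(0:1)}\big|_s\Mat1102
+\psi_{(1:0)}\big|_s\Mat2011,
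\]
in agreement with the example computed in \cite{Mu06}.
\end{rem}

\begin{rem}
As in \cite{Mu05}, the formulas are stated for the functions $P\vec u$. The
description of these functions by the three term equation and growth
conditions is a separate theorem, the Lewis correspondence \cite{LZ01,DH04}.
It is neither used nor reproved here.
\end{rem}

\end{document}
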